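# Uniqueness of geodesic-invariant equations of gravitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verozub proposed a generalization of Einstein's equations that is invariant under geodesic mappings, and left open whether it is the only one. We prove that it is unique among determined quasilinear second-order systems, and find the corresponding equations with matter. We also determine the smooth geodesic invariants of a metric, of any differential order, up to terms quadratic in the curvature. This accuracy is optimal. It follows that, at any order, invariant equations extending Einstein's need a background in order to have a weak-field limit, and that they admit a wave of helicity zero.

**Key words:** gravitation, geodesic mappings, differential invariants.

## 1 Introduction

Freely falling particles reveal the geodesics of space-time as unparametrized curves. Two metrics $g$ and $\bar g$ on an $n$-dimensional manifold share these curves exactly when

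$$\bar\Gamma^\alpha_{\beta\gamma}=\Gamma^\alpha_{\beta\gamma}+\delta^\alpha_\beta\phi_\gamma+\delta^\alpha_\gamma\phi_\beta .\tag{1}$$

Such a geodesic mapping preserves the Thomas symbols [2]

$$\Pi^\alpha_{\beta\gamma}=\Gamma^\alpha_{\beta\gamma}-\delta^\alpha_\beta Q_\gamma-\delta^\alpha_\gamma Q_\beta,\qquad Q_\alpha=\frac{\partial_\alpha\ln|g|}{2(n+1)},\tag{2}$$

while $\bar Q=Q+\phi$. Verozub [1] required the field equations to be invariant too. In Cartesian coordinates of a flat background, his vacuum equations are

$$\mathcal R_{\beta\gamma}\equiv\partial_\alpha\Pi^\alpha_{\beta\gamma}-\Pi^\alpha_{\beta\delta}\Pi^\delta_{\alpha\gamma}=R_{\beta\gamma}+(n-1)(Q_{\beta;\gamma}+Q_\beta Q_\gamma)=0.\tag{3}$$

For unimodular metrics, $|g|=1$, they reduce to Einstein's. Whether other such equations exist was left open in [1], and the need for a background was argued but not proved.

For an independent connection, as in [3], the field $\phi$ is arbitrary and invariants are automatically functions of $\Pi$. For metrics, (1) is overdetermined. A generic metric admits only the homotheties $g\to cg$ [4], and a non-flat four-dimensional vacuum metric admits only mappings with $\phi=0$ [5–7]. Invariance under the mappings that actually exist is therefore a much weaker demand, and it is the only one we make.

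Earlier work determines which solutions of Einstein's equations admit mappings [4–8], or when given Thomas symbols come from a metric [9, 10] or from an Einstein metric [11, 12]. To our knowledge, the invariant equations themselves have not been classified.

Sect. 2 collects the mappings we need. In Sect. 3 we show that every smooth geodesic invariant is a function of $\Pi$ and its derivatives, up to quadratic terms, and in Sect. 4 that such terms do occur. Sect. 5 proves the uniqueness of (3) and treats matter. Sect. 6 concerns the weak field in theories of any order. Sect. 7 shows that $Q=0$, used in [1] as a gauge condition, is a real restriction.

All arguments are local, at the point $x=0$. Metrics are smooth and Lorentzian, and $n\ge4$. Equations may depend explicitly on the coordinates, so arbitrary background fields are allowed and no symmetry is assumed. The $k$-jet of a field is its Taylor polynomial of degree $k$.

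## 2 Metrics with common geodesics

Put $\sigma^{\alpha\beta}=|g|^{1/(n+1)}g^{\alpha\beta}$, so that $g=\sigma^{-1}/|\det\sigma|$. The condition $\Pi=0$ is equivalent to the linear equation [9]

$$\partial_\gamma\sigma^{\alpha\beta}=\delta^\alpha_\gamma\nu^\beta+\delta^\beta_\gamma\nu^\alpha ,$$

in which necessarily $\nu^\alpha=-\sigma^{\alpha\beta}Q_\beta$. Its general solution is

$$\sigma^{\alpha\beta}=s^{\alpha\beta}+x^\alpha\mu^\beta+\mu^\alpha x^\beta+\rho\,x^\alpha x^\beta,\qquad \nu=\mu+\rho x.\tag{4}$$

The constants form a symmetric matrix $H=(s,\mu,\rho)$ of size $n+1$. The matrices with Lorentzian $s$ fill a connected open cone $\Omega$. The corresponding metrics $g_H$ are Beltrami's metrics of constant curvature, and every metric of constant curvature has this form in suitable coordinates. The values of $g(0)$, $Q(0)$ and the curvature constant can be prescribed freely.

We write perturbations of $g_H$, with a symmetric field $K_{\alpha\beta}$, as

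$$g[H,K]=(\sigma^{-1}+K)/|\det\sigma|.\tag{5}$$

Let $[\beta\gamma,\lambda]=\frac12(\partial_\beta K_{\gamma\lambda}+\partial_\gamma K_{\beta\lambda}-\partial_\lambda K_{\beta\gamma})$. The same combination of $g_H$-covariant derivatives of $K/|\det\sigma|$ equals $([\beta\gamma,\lambda]-Q_\lambda K_{\beta\gamma})/|\det\sigma|$, where $Q$ belongs to $g_H$. Raising the index with (5) gives the exact difference of the two connections:

$$\Delta\Gamma^\alpha_{\beta\gamma}=\big((1+\sigma K)^{-1}\big)^\alpha{}_\delta\left(\sigma^{\delta\lambda}[\beta\gamma,\lambda]+\nu^\delta K_{\beta\gamma}\right).\tag{6}$$

To first order in $K$, the Thomas symbols of (5) are the trace-free part $P(H,K)$ of

$$\delta\Gamma^\alpha_{\beta\gamma}=\sigma^{\alpha\lambda}[\beta\gamma,\lambda]+\nu^\alpha K_{\beta\gamma}.\tag{7}$$

This expression is linear in $H$, so it is defined for all $H$.

For a covector $\theta$ let $I_\theta=1+\theta(x)$, and call the coordinates $x/I_\theta$ the *chart $\theta$*. Between these charts $\Pi$ and $P$ transform as tensors, $\sigma$ and $K$ transform as tensor densities, and (5) keeps its form. The matrices for which $\sigma$ is constant in the chart $\theta$ form the subspace

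$$L_\theta=\{(s,\ s\theta,\ s(\theta,\theta))\}.$$

These subspaces together span the space of all $H$.

Let $N_{w,\theta}$ consist of the fields $K$ which, in the chart $\theta$, satisfy $Kw=0$ and $\partial_wK=0$ for a constant vector $w\neq0$. Put $V=(w,\theta(w))\in\mathbb R^{n+1}$. In that chart, adding $cV\otimes V$ to $H$ adds $c\,w\otimes w$ to $\sigma$, and this leaves (6) unchanged. Writing $\sim$ for geodesic equivalence, we get

$$g[H+cV\otimes V,K]\sim g[H,K],\qquad K\in N_{w,\theta}.\tag{8}$$

Two further families are due to Levi-Civita [13]; see also [4, 14]. The first, with $f=f(t)$ and a spatial metric $h$, is

$$-dt^2+fh\ \sim\ -\frac{dt^2}{(1+cf)^2}+\frac{fh}{1+cf},\qquad \phi=-\tfrac12\,d\ln(1+cf).\tag{9}$$

For the second, take positive functions $X_i(x^i)$ with distinct values and signs $\epsilon_i$. With $F_i=\prod_{j\ne i}|X_i-X_j|$ and $Y=\prod_jX_j$,

$$\sum_i\epsilon_iF_i\,(dx^i)^2\ \sim\ \sum_i\frac{\epsilon_iF_i}{X_iY}(dx^i)^2,\qquad\phi=-\tfrac12\,d\ln Y.\tag{10}$$

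We also use the Ricci-flat plane waves

$$2\,du\,dv+L^2\left(e^{\varepsilon f}dy^2+e^{-\varepsilon f}dz^2\right)+\dots,\qquad L''+\tfrac14\varepsilon^2f'^2L=0.\tag{11}$$

Here $f(u)$ is arbitrary, $L(0)=1$, $L'(0)=0$, and the dots stand for $n-4$ flat directions. Since $L=1+O(\varepsilon^2)$, the coordinate $\int L^2du$ makes (11) unimodular without changing it to first order in $\varepsilon$.

Finally, we need a standard algebraic fact.

**(A)** *Let $U$ be a $GL(n)$-invariant space of covariant tensors whose Young diagrams have at most two rows. The totally traceless tensors in $S^p\mathbb R^n\otimes U$ are spanned by the products $w^{\otimes p}\otimes t$ in which $t\in U$ vanishes on contraction with $w$ in any index.*

Indeed, for each irreducible summand of $U$ the traceless tensors form an irreducible module [15]. Since $n\geq3$, this module contains a nonzero product of the stated kind.

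## 3 Geodesic invariants of arbitrary order

A smooth function $E$ of the $k$-jet of a metric, $k\ge2$, is a *geodesic invariant* if $E(g)=E(\bar g)$ whenever $g\sim\bar g$ near the origin. For covariant tensors this definition appears in [16]. Let $\mathcal F$ be the set of $k$-jets of metrics of constant curvature. We shall find $E$ and its first derivatives on $\mathcal F$.

*Values on $\mathcal F$.* Let $\mathcal P$ be the vector space of $(k-1)$-jets of Thomas symbols, and let $\mathcal P_0$ be the image of $\mathcal F$ in it. Every element of $\mathcal F$ is the jet of some $\varphi^*g_H$. After composing $\varphi$ with a projective map, we may assume

$$\varphi=x+\varphi_2+\dots+\varphi_{k+1},\qquad\partial_\alpha\varphi_2^\alpha=0,$$

with $\varphi_m$ homogeneous of degree $m$.

The term of degree $m$ in $\Pi$ is the trace-free part of $\partial_\beta\partial_\gamma\varphi^\alpha_{m+2}$ plus a polynomial in the earlier terms of $\varphi$. That trace-free part determines $\varphi_{m+2}$, because it vanishes only for projective vector fields. Hence $\mathcal P_0$ is a smooth graph over a linear subspace of $\mathcal P$, parametrized by $\varphi$.

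All the $g_H$ are geodesically equivalent, so $E(\varphi^*g_H)$ depends on $\varphi$ alone. Extend this function smoothly from $\mathcal P_0$ to $\mathcal P$ and subtract it from $E$. We may thus assume that $E=0$ on $\mathcal F$. Taking $\varphi$ as the coordinates, we have to find

$$D(H,K)=\frac{d}{d\varepsilon}E\big(g[H,\varepsilon K]\big)\Big|_{\varepsilon=0}.$$

This function is smooth in $H\in\Omega$ and linear in the $k$-jet of $K$.

*Linearity in $H$.* By (8),

$$\partial_{V\otimes V}D(H,K)=0\qquad\text{for }K\in N_{w,\theta}.\tag{12}$$

The fields $a(x)^m\,b\otimes b$, with constant covectors $a$ and $b$, span all jets. Each lies in some $N_{w,0}$, since $a$ and $b$ annihilate a common nonzero vector. So there are bases $\{K_i\}$ of the jet space with $K_i\in N_{w_i,\theta_i}$. For any such basis, the operator $\prod_i\partial_{V_i\otimes V_i}$ annihilates $D(\cdot,K)$ for every $K$.

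The symbol of this operator is $\prod_i\xi(V_i,V_i)$, where $\xi$ is a quadratic form on $\mathbb C^{n+1}$. Given $\xi\ne0$, a small change of the $w_i$ and $\theta_i$ makes every factor nonzero. The $K_i$ can follow this change continuously and remain a basis. The symbols therefore have no common nonzero complex root.

By Hilbert's Nullstellensatz, the ideal they generate contains all monomials of sufficiently high degree. Thus all high derivatives of $D$ vanish, and $D$ is a polynomial in $H$. This is the usual argument for systems of finite type.

For $\lambda>0$ the metrics $g[\lambda H,K/\lambda]$ and $g[H,K]$ are homothetic, so $D(\lambda H,K)=\lambda D(H,K)$. Consequently $D$ is linear in $H$. We extend it to all $H$, and (12) becomes

$$D(V\otimes V,K)=0\qquad\text{for }K\in N_{w,\theta}.\tag{13}$$

*One chart.* Let $H=s\in L_0$. Denote by $r_{\alpha\beta\gamma\delta}(K)$ the linearized Riemann tensor with lower indices, which does not involve $s$. If its $(k-2)$-jet vanishes, then the $k$-jet of $K$ is that of $\partial_\alpha\zeta_\beta+\partial_\beta\zeta_\alpha$ for some $\zeta$. Such a variation is tangent to $\mathcal F$, so $D(s,K)=0$. Hence $D$ is a linear function of the jet of $s\otimes r(K)$.

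We claim that it depends only on the contraction $s^{\alpha\lambda}r_{\lambda\beta\gamma\delta}$. Suppose that

$$\sum_i s_i^{\alpha\lambda}\,r_{\lambda\beta\gamma\delta}(K_i)=0,$$

where we may take the $K_i$ homogeneous of one degree $m\ge2$. Consider the tensor $\sum_is_i\otimes\partial^{m-2}r(K_i)$. Its contractions with curvature indices vanish by the symmetries of $r$. Its contractions with derivative indices then vanish by the Bianchi identity.

By (A), this tensor is a combination of products $w\otimes w\otimes\partial^{m-2}r(K)$ whose last factor is annihilated by $w$. That factor is unchanged if $K$ is pulled back by a linear projection along $w$, so we may take $K\in N_{w,0}$. Now (13) gives $\sum_iD(s_i,K_i)=0$, which proves the claim.

The contraction is the linearized curvature of (7). Therefore $D(s,K)=\ell_0(\delta\Gamma)$, where $\ell_0$ is a linear functional of the $(k-1)$-jet of $\delta\Gamma$ that depends only on its linearized curvature.

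Apply this to (9) with constant $h$, with $t=a(x)$ and with $f=1+\varepsilon t^m$. Both metrics are constant at $\varepsilon=0$. Their $\delta\Gamma$ differ by a nonzero multiple of

$$\delta^\alpha_\beta\partial_\gamma\chi+\delta^\alpha_\gamma\partial_\beta\chi,\qquad\chi=a(x)^m .$$

Such powers span the polynomials, so $\ell_0$ annihilates this expression for every $\chi$. The trace of (7) is a gradient. Hence $D=\ell_0(P)$ on $L_0$. Also, $\ell_0$ annihilates the trace-free part of $\partial_\beta\partial_\gamma\zeta^\alpha$, that is, the tangent space of $\mathcal P_0$.

The same argument works in each chart. It gives linear functionals $\ell_\theta$ on jets of trace-free fields such that

$$D(H,K)=\ell_\theta\big(P(H,K)\big),\qquad H\in L_\theta.\tag{14}$$

*Comparison of charts.* Let $\theta\ne0$ and $\theta(w)=0$. Then $w\otimes w\in L_0\cap L_\theta$, so $\ell_\theta-\ell_0$ annihilates $P(w\otimes w,K)$ for every $K$.

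First take $K=\chi\,b\otimes b$ with $b(w)=0$. Then

$$P=-\tfrac12(\partial_w\chi)\,w\otimes b\otimes b,$$

and the scalar factor is arbitrary. These tensors $w\otimes b\otimes b$ span all trace-free tensors with $\theta_\alpha P^\alpha_{\beta\gamma}=0$. To see this, regard a linear functional on $\ker\theta\otimes S^2\mathbb R^{n*}$ as a polynomial in $(w,b)$. If it vanishes whenever $b(w)=0$, it is divisible by $b(w)$ and so depends only on the trace.

It follows that there is a linear functional $m_\theta$ on jets of symmetric tensors with

$$\ell_\theta(P)-\ell_0(P)=m_\theta\big(\psi^\theta_\alpha P^\alpha_{\beta\gamma}\big),\qquad\psi^\theta=d\ln I_\theta=\theta/I_\theta.\tag{15}$$

Next take $b(w)=1$. Then $\theta_\alpha\delta\Gamma^\alpha_{\beta\gamma}=0$, while the trace of $\delta\Gamma$ is $\frac12d\chi$. With $\odot$ denoting the symmetric product, (15) gives

$$m_\theta(\psi^\theta\odot d\chi)=0\qquad\text{for all }\chi.\tag{16}$$

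Let $\theta$ and $\theta'$ be independent. Formula (15), applied with the chart $\theta'$ in place of the chart $0$, shows that $\ell_\theta-\ell_{\theta'}$ annihilates every $P$ with $(\psi^\theta-\psi^{\theta'})_\alpha P^\alpha_{\beta\gamma}=0$. For any symmetric field $Z$ there is a trace-free $P$ with

$$\psi^\theta_\alpha P^\alpha_{\beta\gamma}=\psi^{\theta'}_\alpha P^\alpha_{\beta\gamma}=Z_{\beta\gamma},$$

because the components along a third direction can be used to cancel the trace. Thus $m_\theta(Z)=m_{\theta'}(Z)$, and all the $m_\theta$ equal a single functional $m$.

Expand (16) in powers of $\theta$ and put $t=\theta(x)$. The first two orders give

$$m(\theta\odot d\chi)=0,\qquad m(t\,\theta\odot d\chi)=0 .$$

Since $\theta\odot d(t\chi)-t\,\theta\odot d\chi=\chi\,\theta\odot\theta$, and such fields span all symmetric jets, $m=0$. Thus all the $\ell_\theta$ coincide. The $L_\theta$ span all $H$, so $D(H,K)=\ell_0(P(H,K))$ identically.

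*The result.* We can choose $\ell_0$ as a fixed linear function of $D$. It then depends smoothly on $\varphi$, and defines a covector $\ell_p$ at each $p\in\mathcal P_0$ that annihilates the tangent space of $\mathcal P_0$. For $q\in\mathcal P$, let $p$ be the point of the graph $\mathcal P_0$ with the same base point. The smooth function $q\mapsto\ell_p(q-p)$ vanishes on $\mathcal P_0$ and has differential $\ell_p$ there. Adding back the function subtracted at the start, we obtain the following.

**Theorem 1.** *For every geodesic invariant $E$ of order $k$ there is a smooth function $e$ such that*

$$E-e\big(\Pi,\partial\Pi,\dots,\partial^{k-1}\Pi\big)$$

*vanishes, together with its first derivatives, at every jet of constant curvature.*

Suppose now that $k=2$ and that $E$ is quasilinear, that is, affine in the second derivatives of $g$. Any 1-jet extends to a metric $\varphi^*g_H$ with $\varphi^\alpha=x^\alpha+\frac12\Pi^\alpha_{\beta\gamma}(0)x^\beta x^\gamma$. The corresponding point $p\in\mathcal P_0$ depends only on $\Pi(0)$. Over this 1-jet both $E$ and $q=(\Pi,\partial\Pi)$ are affine, so $E=e(p)+de_p(q-p)$ exactly.

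**Corollary.** *The quasilinear second-order geodesic invariants are precisely the expressions $A(x,\Pi)\cdot\partial\Pi+C(x,\Pi)$.*

## 4 Terms quadratic in the curvature

We show that the order of the remainder in Theorem 1 cannot be raised. Let $n=4$, and let $p_1$ be the coefficient of the Pontryagin form $R^\alpha{}_\beta\wedge R^\beta{}_\alpha$. It depends only on the conformal Weyl tensor.

Suppose $g\sim\bar g$, and consider the self-adjoint operator $A=\bar\sigma\sigma^{-1}$. By [17, 18], at each point there is a polynomial $F$ such that the curvature operator satisfies

$$[R(X),A]=[X,F(A)]\qquad\text{for all }X\in\mathfrak{so}(g).$$

We take $\deg F$ smaller than the degree of the minimal polynomial of $A$. The operator $R_0(X)=\frac{d}{dt}F(A+tX)|_{t=0}$ obeys the same identity. Hence $R=R_0+R_1$, where the values of $R_1$ commute with $A$.

Assume that $A$ is not scalar. Its Segre type is one of $\{1,111\}$, $\{z\bar z11\}$, $\{211\}$, $\{31\}$, possibly with equal eigenvalues. There are two cases.

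1. The minimal polynomial has degree 4. No nonzero skew operator commutes with $A$, so $R=R_0$. The reflection in a spacelike eigenvector of $A$ preserves $R$ and reverses orientation. Thus $p_1=0$.

2. The degree is at most 3. Then $\deg F\le2$, so $R_0$ is a curvature tensor with no Weyl part, and $p_1(R)=p_1(R_1)$. If $A$ has a simple real eigenvalue or a Jordan block, the skew operators commuting with $A$ annihilate a fixed nonzero vector. The Pontryagin form then has a kernel and vanishes. Otherwise these operators preserve an orthogonal $2+2$ splitting. Then $R_1$ has the form of the curvature of a product of surfaces, and again $p_1=0$.

If $A$ is scalar on a neighbourhood of the origin, the metrics are homothetic there [19]. If it is not, continuity gives $p_1(0)=0$ for both metrics. In either case $p_1Q_\alpha$ has the same value for $g$ and $\bar g$. It is therefore a geodesic invariant of order two.

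Let $\eta$ be the Minkowski metric. Take $g=\eta+\varepsilon K$ with $K$ quadratic in $x$ and $p_1(0)=c\,\varepsilon^2$, $c\ne0$. Since $\Pi(0)=0$, rewriting $g$ in the chart $\theta$ leaves $\Pi(0)$, $\partial\Pi(0)$ and $p_1(0)$ unchanged, but shifts $Q(0)$ by $\theta$. We obtain two jets at distance $O(\varepsilon)$ from $\mathcal F$, with the same $(\Pi,\partial\Pi)$, on which the invariant differs by $c\,\varepsilon^2\theta_\alpha$. No choice of $e$ makes the remainder $o(\varepsilon^2)$.

## 5 Uniqueness of the generalization of Einstein's equations

A system can be invariant although its left-hand sides are not, for example after an index has been raised. We therefore use a weaker definition here, which does not depend on how the equations are written.

A *quasilinear system* is a set $\mathcal E$ of 2-jets whose part over each 1-jet is an affine subspace or is empty. It is *geodesic-invariant* if, whenever $g\sim\bar g$, it contains either both 2-jets or neither.

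Let $\mathcal E_0$ be the intersection of all such systems that contain the jets of the unimodular Ricci-flat metrics. It is itself such a system. By minimality it is preserved by volume-preserving coordinate changes fixing the origin, and it lies in $\mathcal V=\{\mathcal R_{\beta\gamma}=0\}$. We prove that $\mathcal E_0=\mathcal V$.

Suppose two jets in $\mathcal V$ have the same values $g_0$, $Q_0$ and $R$ of the metric, of $Q$ and of the Riemann tensor. Normal coordinates show that they differ by a coordinate change tangent to the identity. Equation (3) fixes $Q_{\beta;\gamma}$, so the Jacobian of this change is $1+O(x^3)$. Altering terms of order four and higher makes it exactly 1.

Membership of $\mathcal E_0$ thus depends only on $(g_0,Q_0,R)$. Let $\mathcal A(g_0,Q_0)$ be the affine space of the tensors $R$ that occur. We must show that it contains all algebraic curvature tensors.

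For any metric, a coordinate change tangent to the identity can give $Q(0)$ and $\mathcal R(0)$ arbitrary values. Hence, for any pair $g\sim\bar g$ and any $Q_0$,

$$R\in\mathcal A(g_0,Q_0)\iff\bar R\in\mathcal A\big(\bar g_0,\,Q_0+\phi(0)\big).\tag{17}$$

First let $Q_0=0$. Constant metrics are homothetic to unimodular flat ones, so $\mathcal A(g_0,0)$ contains zero and is a linear space. It is invariant under the Lorentz group of $g_0$. It contains each of the three irreducible parts of the curvature tensor:

1. The metrics (4) with $\mu=0$ are equivalent to a constant metric. They supply the scalar part.
2. The waves (11) with $f''(0)\neq0$ supply a nonzero Weyl tensor, and hence the whole Weyl part.
3. Take a non-flat Einstein product of two spaces of constant curvature, of dimensions $2$ and $n-2$. Its curvature is covered by items 1 and 2. Rescaling one factor is a mapping with $\phi=0$, and the result is not Einstein. Linear coordinates can give $\bar g_0$ any value, so (17) supplies the trace-free Ricci part.

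Now let $Q_0$ be arbitrary. Choose a $g_0$-orthonormal coframe $e^i$ and distinct positive numbers $c_i$. In (10), take $X_i(0)=c_i$ and $e^i=\sqrt{F_i(0)}\,dx^i$, and choose the $X_i'(0)$ so that $\phi(0)=-Q_0$. By (17) and the preceding case, the curvature of the first metric lies in $\mathcal A(g_0,Q_0)$ for all values of the $X_i''(0)$.

Varying $X_i''(0)$ changes this curvature, through the terms $-\frac12\partial_i^2g_{jj}$ in $R_{ijij}$, by a nonzero multiple of

$$\sum_{j\ne i}\frac{\epsilon_j}{c_i-c_j}\,(e^i\wedge e^j)\otimes(e^i\wedge e^j).$$

The coefficients are linearly independent functions of the $c_j$. So the direction space of $\mathcal A(g_0,Q_0)$ contains every $(e^i\wedge e^j)^{\otimes2}$, for every orthonormal coframe. These tensors span all curvature tensors, since sectional curvatures determine the curvature. Thus $\mathcal E_0=\mathcal V$.

Matter can be included as follows. Take as the matter variable

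$$S_{\alpha\beta}=\varkappa\Big(T_{\alpha\beta}-\frac{T}{n-2}\,g_{\alpha\beta}\Big),$$

and let the mappings leave it unchanged. Consider an invariant system that is affine in $(\partial^2g,S)$ and contains the unimodular solutions of $R_{\alpha\beta}=S_{\alpha\beta}$. We show that it contains all solutions of

$$\mathcal R_{\alpha\beta}=S_{\alpha\beta}.\tag{18}$$

Its slice $S=0$ contains $\mathcal V$. By affinity, it suffices to find one solution of (18) in the system over each 1-jet and for each $S$. If $Q(0)=0$, use a metric of constant determinant with Ricci tensor $S$ at the origin. For any other 1-jet, use a flat metric in coordinates where $\mathcal R(0)=S$. By (4) it is equivalent to a metric with $Q(0)=0$, which has just been covered.

One cannot keep $T_{\alpha\beta}$ fixed instead. The metrics $-c\,dt^2+h$, with $h$ of nonzero constant curvature and constant determinant, are equivalent for all $c>0$ but have different Einstein tensors. One metric would then be assigned different sources. The tensor $\hat g=g-Q\otimes Q/(n+1)$ in the matter equations of [1] is not invariant either, since it changes under homotheties.

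Over each 1-jet, (3) and (18) have codimension $n(n+1)/2$. Comparing dimensions, we arrive at the answer to the question of [1].

**Theorem 2.** *Every geodesic-invariant quasilinear second-order system satisfied by all unimodular Ricci-flat metrics is satisfied by all solutions of (3). If it is determined, in the sense of imposing $n(n+1)/2$ independent conditions over each 1-jet, it is equivalent to (3). With the source $S_{\alpha\beta}$, the same statements hold for (18).*

## 6 Weak field and the necessity of a background

We return to arbitrary order. Let $E$ be a geodesic invariant that vanishes on all unimodular Ricci-flat metrics. By homothety it vanishes on all Ricci-flat metrics of constant determinant. By Theorem 1, its linearization at every $g_H$ is $\ell(P(H,K))$, where $\ell$ is the differential of $e$ at zero and does not depend on $H$.

Take independent covectors $a,b,b'$ and put $K=f(a(x))\,b\odot b'$. Let $\Sigma$ be the linear space of constant $s$ with

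$$s(a,a)=s(a,b)=s(a,b')=s(b,b')=0.$$

For Lorentzian $s\in\Sigma$, the field $K$ is the first-order term of a wave (11), so $\ell(P(s,K))=0$. These $s$ form a nonempty open subset of $\Sigma$. By linearity, the equality holds on all of $\Sigma$.

Choose $s=w\otimes z+z\otimes w$, where $a,b,b'$ annihilate $w$, and where $a(z)=1$, $b(z)=b'(z)=0$. Then (7) gives

$$P=-\tfrac12f'(a(x))\;w\otimes(b\odot b').$$

By continuity, $\ell$ annihilates these fields for dependent $a,b,b'$ as well. By (A), they span all jets with $P^\alpha_{\alpha\gamma}=0$ and $\partial_\alpha P^\alpha_{\beta\gamma}=0$. Hence

$$\ell(P)=M\big(\partial_\alpha P^\alpha_{\beta\gamma}\big)\tag{19}$$

for some linear functional $M$ on $(k-2)$-jets. Its argument is the linearization of (3).

Suppose further that $E$ vanishes on Ricci-flat metrics in *all* coordinates, as a background-free extension of Einstein's equations must. Then (19) also holds in a chart $\theta\ne0$, with some functional $M_\theta$. The flat connection of that chart has the form (1) with $\Gamma=0$ and $\phi=-\psi^\theta$. Therefore

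$$\ell(P)=M_\theta\big(\partial_\alpha P^\alpha_{\beta\gamma}-(n-1)\psi^\theta_\alpha P^\alpha_{\beta\gamma}\big).\tag{20}$$

Let $b$ be independent of $\theta$. Choose nonzero $w,w'\in\ker b$ with $\theta(w)=1$ and $\theta(w')=0$. For any $\chi$, solve $\partial_{w'}\chi'=-\partial_w\chi$ and set

$$P=(\chi w+\chi'w')\otimes b\otimes b .$$

This field is trace-free and divergence-free. Equations (19) and (20) give $M_\theta(\chi\,b\otimes b/I_\theta)=0$. Such fields span all symmetric jets, so $M_\theta=0$ and $\ell=0$. The hypothesis is independent of coordinates, so the conclusion holds on all of $\mathcal F$.

**Theorem 3.** *Let $E$ be a geodesic invariant of any finite order.*

*(a) If $E$ vanishes on all unimodular Ricci-flat metrics, its linearization at Minkowski space is a linear combination of the linearized equations (3) and their derivatives.*

*(b) If $E$ vanishes on all Ricci-flat metrics, its linearization at every metric of constant curvature is zero.*

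A background is thus necessary for a weak-field limit. A volume form is sufficient, because (3) is covariant under volume-preserving coordinate changes.

For $n=4$, consider the perturbation

$$h=f(u)\,(4\,du\,dv+3\,dy^2+3\,dz^2)\tag{21}$$

of $2\,du\,dv+dy^2+dz^2$. To first order, $Q=df$ and the Ricci tensor is $-3f''du^2$, so (3) holds. This wave has helicity zero. The trace-free Ricci tensor is a multiple of a metric contraction of the projective Weyl tensor. For $f''\ne0$, therefore, no linearized coordinate change or geodesic mapping turns (21) into an Einstein wave. By Theorem 3(a), it solves the linearized equations of every theory considered there.

## 7 A cosmological solution

The additional mode also occurs in exact solutions. For $n=4$ take

$$ds^2=-\tau^{-1/2}d\tau^2+\tau\,(dx^2+dy^2+dz^2),\qquad\tau>0.\tag{22}$$

In proper time $t=\frac43\tau^{3/4}$ the scale factor is proportional to $t^{2/3}$, so this is the Einstein–de Sitter universe. Here $Q=d\tau/4\tau$, and the nonzero Thomas symbols are

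$$\Pi^0_{00}=-\frac3{4\tau},\qquad\Pi^i_{0j}=\frac{\delta^i_j}{4\tau},\qquad\Pi^0_{ij}=\frac{\sqrt\tau}{2}\,\delta_{ij}.$$

They give $\mathcal R_{0i}=0$ and

$$\mathcal R_{00}=\frac{3}{4\tau^2}-\frac{9}{16\tau^2}-\frac{3}{16\tau^2}=0,\qquad \mathcal R_{ij}=\Big(\frac1{4\sqrt\tau}-\frac1{4\sqrt\tau}\Big)\delta_{ij}=0.$$

Since $\mathcal R=0$, the projective Weyl tensor $W$ is the curvature of $\Pi$. The matrix $W^\alpha{}_{\beta01}$ has the single nonzero entry $W^0{}_{101}=-1/(4\sqrt\tau)$, so it has rank one. For an Einstein metric, $W$ equals the conformal Weyl tensor, and this matrix is skew with respect to the metric and has even rank. As $W$ is a geodesic invariant, (22) is not equivalent to any Einstein metric. In particular, no geodesic mapping brings it to $Q=0$.

By Theorem 2, this dust universe of general relativity is a *vacuum* solution of every quasilinear geodesic-invariant extension of the unimodular vacuum equations.

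The extra field is $\Psi=|g|^{1/(2n+2)}$. In terms of it, (3) reads $R_{\beta\gamma}+(n-1)\Psi_{;\beta\gamma}/\Psi=0$. This is the quasi-Einstein equation with parameter $1-n$, whose relation to projective geometry is known [20, 21].

## 8 Conclusion

Geodesic invariance singles out (3), and (18) with matter, among determined quasilinear extensions of the unimodular Einstein equations. Higher derivatives in the invariant operator can remove neither the background nor the scalar wave of the linearized theory.

The results have two limits. Theorems 1 and 3 assume smoothness at constant curvature, so they do not cover conditions defined only for generic Weyl tensors, such as those of [12]. Nor have we classified systems for which one asks only that solutions go to solutions. Rigidity makes that demand very weak: by [5–7] and Beltrami's theorem, the four-dimensional metrics that are Ricci-flat or of constant curvature already form such a class.

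## References

1. L. Verozub, Geodesic-invariant equations of gravitation, arXiv:0801.3425.
2. T. Y. Thomas, Proc. Natl. Acad. Sci. USA **11**, 199 (1925).
3. S. Brensinger, K. Heitritter, V. G. J. Rodgers and K. Stiffler, General structure of Thomas–Whitehead gravity, arXiv:2009.06730.
4. V. S. Matveev, Geodesically equivalent metrics in general relativity, arXiv:1101.2069.
5. A. Z. Petrov, *Einstein Spaces* (Pergamon, Oxford, 1969).
6. G. S. Hall and D. P. Lonie, The principle of equivalence and projective structure in space-times, arXiv:gr-qc/0703104.
7. V. Kiosak and V. S. Matveev, Complete Einstein metrics are geodesically rigid, arXiv:0806.3169.
8. V. Kiosak and V. S. Matveev, There exist no 4-dimensional geodesically equivalent metrics with the same stress-energy tensor, arXiv:1302.5273.
9. M. Eastwood and V. S. Matveev, Metric connections in projective differential geometry, arXiv:0806.3998.
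10. P. Nurowski, Projective vs metric structures, arXiv:1003.1469.
11. A. Čap, A. R. Gover and H. R. Macbeth, Einstein metrics in projective geometry, arXiv:1207.0128.
12. A. R. Gover and H. Macbeth, Detecting Einstein geodesics: Einstein metrics in projective and conformal geometry, arXiv:1212.6286.
13. T. Levi-Civita, Ann. Mat. Pura Appl. (2) **24**, 255 (1896).
14. P. Nurowski, Is dark energy meaningless?, arXiv:1003.1503.
15. K. Koike, Adv. Math. **74**, 57 (1989).
16. P. I. Katsylo, Projective invariants of Riemannian metrics, arXiv:math/0305439.
17. A. V. Bolsinov, V. Kiosak and V. S. Matveev, Fubini theorem for pseudo-Riemannian metrics, arXiv:0806.2632.
18. A. V. Bolsinov, Argument shift method and sectional operators: applications to differential geometry, arXiv:1602.02955.
19. H. Weyl, Nachr. Ges. Wiss. Göttingen, Math.-Phys. Kl., 99 (1921).
20. W. Wylie and D. Yeroshkin, On the geometry of Riemannian manifolds with density, arXiv:1602.08000.
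21. A. Colling, M. Dunajski, H. Kunduri and J. Lucietti, New quasi-Einstein metrics on a two-sphere, arXiv:2403.04117.
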